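# A short proof of the Lenart–Sottile Pieri formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lenart–Sottile Pieri formula for the $K$-theory of the flag manifold directly from the recursion that defines Grothendieck polynomials. The proof is an induction on the endpoint of a chain, and its inductive step is the Leibniz rule in three one-line cases. It uses no Monk or Chevalley formula, no transition formula and no sign-reversing involution. The same induction gives the uniqueness of the chains, and hence the binomial form of the coefficients.

## 1. Introduction

### The theorem

Permutations lie in $S_\infty=\bigcup_n S_n$ and are written in one-line notation. Thus $ut_{ab}$ is $u$ with the entries in positions $a<b$ exchanged, and $s_iu$ is $u$ with the values $i$ and $i+1$ exchanged.

A *step* with label $(a,b)$ is a pair $u\to ut_{ab}$ with $\ell(ut_{ab})=\ell(u)+1$. This is equivalent to the *cover condition*: $u(a)<u(b)$, and no position between $a$ and $b$ holds a value between $u(a)$ and $u(b)$. A *chain* $\gamma$ is a sequence of $\ell(\gamma)\ge0$ consecutive steps. Fix $k\ge1$. A *$k$-chain* is a chain whose labels all satisfy $a\le k<b$.

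Let
$$\pi_i=1+(1-x_i)\,\frac{1-s_i}{x_i-x_{i+1}},$$
where $s_i$ exchanges $x_i$ and $x_{i+1}$. We use only the following basic facts about these operators and the Grothendieck polynomials $\mathcal G_w$ of Lascoux and Schützenberger [LaS, La].

* **(G1)** The $\pi_i$ are idempotent and satisfy the braid relations.
* **(G2)** $\pi_i\mathcal G_w=\mathcal G_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and $\pi_i\mathcal G_w=\mathcal G_w$ otherwise.
* **(G3)** The $\mathcal G_w$ form a basis of $\mathbb Z[x_1,x_2,\dots]$. We have $\mathcal G_{\rm id}=1$, and every other $\mathcal G_w$ vanishes at $x=0$.

Write $(a,b)\prec(a',b')$ if $b>b'$, or if $b=b'$ and $a<a'$. A *Pieri chain* is a $k$-chain, with labels $(a_1,b_1),\dots,(a_r,b_r)$ and with some steps marked, such that:

* **(P1)** $b_1\ge\dots\ge b_r$.
* **(P2)** If step $j$ is marked, then $a_j\notin\{a_1,\dots,a_{j-1}\}$.
* **(P3)** If step $j<r$ is unmarked, then $(a_j,b_j)\prec(a_{j+1},b_{j+1})$.
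* **(P4)** If $b_1=\dots=b_j$ and $a_1>\dots>a_j$ for some $j\ge1$, then step $j$ is marked.

For $1\le p\le k$, let $c[k,p]$ be the cycle $(k-p+1,\dots,k+1)$, so that $\mathcal G_{c[k,p]}=\mathcal G_{(1^p)}(x_1,\dots,x_k)$.

**Theorem 1** (Lenart–Sottile [LS, Theorem 1.12]). *For $v\in S_\infty$ and $1\le p\le k$,*
$$\mathcal G_v\,\mathcal G_{c[k,p]}=\sum_\gamma(-1)^{\ell(\gamma)-p}\,\mathcal G_{\operatorname{end}(\gamma)},$$
*where the sum is over all Pieri chains that begin at $v$ and have $p$ marks. The sum is finite and has no cancellations.*

### Previous proofs

Theorem 1 generalizes the Pieri formula in cohomology (see [So]) and Lenart's $K$-theoretic Monk formula [Le].

The proof in [LS] is an induction on $k$ that starts from the transition formula and from Lenart's formula for $x_k\mathcal G_v$. It cancels four families of chains by patching together two sign-reversing matchings. These matchings require four lemmas on forbidden subchains. Naito and Sagaki [NS] proved the quantum version by a cancellation argument of the same type.

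Fan, Guo, Li and Xiong [FGLX] proved a Pieri rule in equivariant quantum $K$-theory, stated in terms of storm diagrams. They show that the diagram weights satisfy recursions coming from left Demazure operators. This verification rests on a case classification given in an appendix.

Naito, Nguyen and Sagaki [NNS] independently obtained an equivariant quantum rule in terms of chains. Their proof takes the theorem of [NS] as input. The preprint [T] treats a further, "triple" extension. We have seen only excerpts of [T] and make no comparison with its proof.

### What is new

The contribution of this paper is the proof. Its framework, moving a polynomial past a product of Demazure operators, is classical [KK]. That framework has been used for Monk's formula [Ma], for Chevalley formulas in $K$-theory [PR, GR], and for Pieri formulas in cohomology [Li, Sa]. The resulting recursion is of the same kind as in [FGLX]. Up to normalization, our generating polynomial $E$ appears in [FGLX] and [NNS], and our weight $W$ appears in [NNS].

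The new point is that one well-chosen reflection suffices. If $n$ is the last position moved by $w$, we take $s=s_{w(n)}$. Every relevant chain ending at $w$ then comes from a unique chain ending at $sw$, either by keeping its list of labels or by inserting one label (Lemma 5). These two options correspond to the two terms of the Leibniz rule. The induction can therefore be checked one chain at a time: labels are never reordered, and different chains never have to cancel.

Sections 2–5 give the complete proof of Theorem 1. Section 6 gives two by-products.

## 2. Admissible chains

We say that a step $(a,b)$ lies in *row* $a$ and *column* $b$. It raises the entry in position $a$ and lowers the entry in position $b$. So along a $k$-chain, the entries in positions $\le k$ never decrease and the other entries never increase.

A step $(a,b)$ is a *descent* if the next step is $(a',b)$ with $a'<a$. A chain is *admissible* if it is a $k$-chain, its columns weakly decrease, and every descent is the first step in its row.

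In an admissible chain, each row $a\le k$ is of one of three types:

* *unused*, if it contains no step;
* *plain*, if it contains a step but no descent;
* a *descent row*, if it contains a descent.

Let $N_p(\gamma)$ be the number of ways to make $\gamma$ a Pieri chain with $p$ marks.

**Lemma 2.** *The chain underlying a Pieri chain is admissible. If $\gamma$ is a nonempty admissible chain with $d$ descent rows and $m$ plain rows, then $m\ge1$ and*
$$\sum_pN_p(\gamma)\,q^p=q^{d+1}(1+q)^{m-1}.$$

*Proof.* Consecutive labels in a chain are distinct. So, given (P1), condition (P3) says that all descents are marked. Condition (P2) says that only the first step in a row may be marked. This proves the first claim.

Condition (P4) forces one further mark, on the first step that is not a descent. The rows strictly decrease up to this step, so it is the first step in its row, and that row is plain. The first steps of the other $m-1$ plain rows may be marked freely. ∎

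**Lemma 3.** *Let $\gamma$ be an admissible chain beginning at $v$, and let $a<e\le k$ with $v(e)=v(a)+1$. If row $a$ is used, then row $e$ is a descent row.*

*Proof.* Let $(a,b)$ be the first step in row $a$. Define a position $h$ and a permutation $u$ of $\gamma$ as follows.

* If some step of column $b$ before $(a,b)$ has row $\ge e$, let $(h,b)$ be the last such step, and let $u$ be the permutation it produces. This step is a descent, so it is the first step in row $h$.
* Otherwise, let $h=b$, and let $u$ be the permutation at which column $b$ begins.

In both cases $u(b)=v(h)$, and the value $v(h)$ is in position $h$ in every permutation before $u$. If $h=e$ we are done, so suppose that $h>e$.

The steps from $u$ up to and including $(a,b)$ lie in column $b$ and in rows $<e$. They lower the entry in position $b$ from $v(h)$ to $v(a)$, while position $e$ holds $u(e)\ge v(e)>v(a)$. By the cover condition, none of them lowers that entry past $u(e)$. Hence $v(a)<v(h)<u(e)$. Since $v(e)=v(a)+1$ and $h\neq e$, this gives
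$$v(e)<v(h)<u(e).$$

So some step $(e,b')$ before $u$ raises the entry in position $e$ past $v(h)$, while $v(h)$ is in position $h$. We have $h<b'$: in the first case $h\le k$, and in the second case the step precedes column $h$. Thus $e<h<b'$, which contradicts the cover condition. ∎

## 3. A recursion for admissible chains

The label of a step is an inversion of the permutation it produces. Hence a chain that ends in $S_n$ lies in $S_n$ and has all its columns $\le n$.

In this section, fix $w\notin S_k$ and let $n>k$ be the last position moved by $w$. Put
$$i=w(n)<n,\qquad s=s_i,\qquad w'=sw.$$
Then $w'(n)=i+1$ and $\ell(w')=\ell(w)-1$. An admissible chain ending at $w$ or $w'$ begins with column $n$, which may be empty. After that column, the entry in position $n$ does not change.

For an admissible chain $\gamma$ from $v$ to $w'$, we always write
$$a=v^{-1}(i),\qquad e=v^{-1}(i+1).$$

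**Lemma 4.** *Column $n$ of $\gamma$ does not involve position $a$. If $e=n$, this column is empty. If $e<n$, it ends with $(e,n)$, which is the first step in row $e$. Exactly one of the following holds:*

* **(I)** $a<e=n$.
* **(II)** $e<a<n$, *and row $e$ is plain.*
* **(III)** $a<e<n$, *row $e$ is plain, and row $a$ is unused.*

*Proof.* Column $n$ lowers the entry in position $n$ from $v(n)$ to $i+1$. So $a\ne n$, the column moves only values $\ge i+1$, and if it is nonempty then it moves $i+1$ exactly once, at its last step. This proves the first three statements.

If $e<n$, then the first step $(e,n)$ of row $e$ ends its column, so it is not a descent. Hence row $e$ is plain. If also $a<e$, then row $a$ is unused by Lemma 3. ∎

Call a permutation $u$ *low* if $i$ is to the left of $i+1$ in $u$, and *high* otherwise. Thus $\ell(su)-\ell(u)$ is $1$ for low $u$ and $-1$ for high $u$. We need two observations.

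**(a)** If the permutations of a chain are all low or all high, then multiplying them on the left by $s$ gives a chain with the same labels. Indeed, all lengths change by the same amount.

**(b)** A step from a low to a high permutation exchanges the values $i$ and $i+1$. Otherwise, either $i$ moves right across $i+1$ in exchange for a value $>i+1$, or $i+1$ moves left across $i$ in exchange for a value $<i$. Both violate the cover condition.

From the end of column $n$ onward, the permutations of $\gamma$ have $i+1$ in position $n$, so they are low. We now build up to two chains ending at $w$.

**The chain $s\gamma$.** This is defined when $a<e$. In that case all permutations of $\gamma$ are low, by Lemma 4. By (a), multiplying them by $s$ gives an admissible chain $s\gamma$ from $sv$ to $w$ with the same labels.

**The chain $\gamma^+$.** Follow $\gamma$ to the end of column $n$, reaching a permutation $u$ with $u(a)=i$ and $u(n)=i+1$. Take the step $u\to ut_{an}=su$. Then follow the rest of $\gamma$ multiplied by $s$, using (a). The result is a chain $\gamma^+$ from $v$ to $w$. Its labels are those of $\gamma$, with $(a,n)$ inserted at the end of column $n$.

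The inserted step is not a descent, and it becomes the first step in row $a$. The only new descent is $(e,n)$, in case (III), and that step is the first in its row. Therefore
$$\gamma^+\text{ is admissible}\iff a\le k\text{ and row }a\text{ is unused or plain in }\gamma.\tag{1}$$
When (1) holds, row $a$ is plain in $\gamma^+$. Row $e$ becomes a descent row in case (III). No other row changes type.

**Lemma 5.** *As $\gamma$ runs over the admissible chains ending at $w'$, the chains $s\gamma$ (when defined) and $\gamma^+$ (when admissible) list every admissible chain ending at $w$ exactly once.*

*Proof.* Let $\delta$ be an admissible chain ending at $w$. From the end of column $n$ onward, its permutations have $i$ in position $n$, so they are high.

If all permutations of $\delta$ are high, then by (a), $\gamma=s\delta$ is an admissible chain to $w'$. It begins at a low permutation, so $a<e$, and $\delta=s\gamma$.

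Otherwise some step of column $n$ goes from low to high. By (b) it exchanges $i$ and $i+1$. It therefore puts $i=w(n)$ in position $n$, so it is the last step of the column. Delete this step and multiply the later permutations by $s$. This creates no descent, so it gives an admissible chain $\gamma$ to $w'$, and $\delta=\gamma^+$.

A chain $\gamma^+$ contains a low permutation, and a chain $s\gamma$ does not. So $\delta$ determines which construction was used, and it then determines $\gamma$ as above. ∎

## 4. An operator identity

Let $q$ be an indeterminate. In $\mathbb Z[q][x_1,x_2,\dots]$, put
$$y_j=(1+q)(1-x_j),\qquad E=\prod_{j=1}^k(y_j-q),\qquad T_i=1-\pi_i=\frac{y_i}{y_i-y_{i+1}}\,(1-s_i).$$
The last expression gives
$$T_i(fg)=T_i(f)\,g+s_i(f)\,T_i(g),\tag{2}$$
$$T_i(1)=T_i(y_iy_{i+1})=0,\qquad T_i(y_i)=y_i,\qquad T_i(y_{i+1})=-y_i.\tag{3}$$
It also shows that $T_i$ commutes with multiplication by $s_i$-invariant polynomials.

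By (G1), the $T_i$ are idempotent and satisfy the braid relations. For the cubic relation, note that
$$T_iT_{i+1}T_i=1-\pi_i-\pi_{i+1}+\pi_i\pi_{i+1}+\pi_{i+1}\pi_i-\pi_i\pi_{i+1}\pi_i$$
is symmetric in the two indices. So we may define $T_w=T_{i_1}\cdots T_{i_l}$ for any reduced word $w=s_{i_1}\cdots s_{i_l}$. Then $T_iT_v=T_{s_iv}$ if $\ell(s_iv)>\ell(v)$, and $T_iT_v=T_v$ otherwise.

The *weight* of an admissible chain $\gamma$ beginning at $v$ is
$$W(\gamma)=\prod_{j\ge1}\phi_j(y_{v(j)}),\qquad
\phi_j(y)=\begin{cases}y-q&\text{if }j\le k\text{ is an unused row},\\ y&\text{if }j\le k\text{ is a plain row},\\ q&\text{if }j\le k\text{ is a descent row},\\ 1&\text{if }j>k.\end{cases}$$

**Proposition 6.** *For every $w\in S_\infty$ and every polynomial $f$,*
$$T_w(Ef)=\sum_{\gamma:\,v\to w}W(\gamma)\,T_vf,$$
*where the sum is over all admissible chains $\gamma$ ending at $w$, and $v$ is the beginning of $\gamma$.*

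*Proof.* Suppose first that $w\in S_k$. The only admissible chain ending at $w$ is the empty one, which has weight $E$. Since $E$ is symmetric in $x_1,\dots,x_k$, we have $T_w(Ef)=E\,T_wf$, as required.

For $w\notin S_k$ we use induction on $\ell(w)$, with the notation of Section 3. Since $T_w=T_iT_{w'}$, we apply $T_i$ to each term of the formula for $w'$. Let $\gamma$ be an admissible chain from $v$ to $w'$, with weight $W$. By (2),
$$T_i(W\,T_vf)=\begin{cases}T_i(W)\,T_vf+s(W)\,T_{sv}f&\text{if }a<e,\\[2pt] \bigl(T_i(W)+s(W)\bigr)\,T_vf&\text{if }a>e.\end{cases}$$
When $a<e$, the term $s(W)\,T_{sv}f$ is exactly the term belonging to $s\gamma$. Let $C$ be the coefficient of $T_vf$ in this display. By Lemma 5, it remains to show that $C=W(\gamma^+)$ if $\gamma^+$ is admissible, and $C=0$ otherwise.

Write $W=\phi_a(y_i)\,\phi_e(y_{i+1})\,R$. The factor $R$ involves neither $y_i$ nor $y_{i+1}$, and it is unchanged in $\gamma^+$. Write $\phi_a(y)=\varepsilon y+\kappa$ with $\kappa\in\mathbb Z[q]$. By (1), $\varepsilon=1$ if $\gamma^+$ is admissible, and $\varepsilon=0$ otherwise. We compute $C$ by (3) in the three cases of Lemma 4:
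$$\begin{aligned}
\text{(I)}\quad&C=T_i(\varepsilon y_i+\kappa)\,R&&=\varepsilon\,y_i\,R,\\
\text{(II)}\quad&C=(T_i+s)(\varepsilon y_iy_{i+1}+\kappa y_{i+1})\,R&&=\varepsilon\,y_i\,y_{i+1}\,R,\\
\text{(III)}\quad&C=T_i(y_iy_{i+1}-qy_{i+1})\,R&&=y_i\,q\,R\qquad(\text{here }\varepsilon=1).
\end{aligned}$$

These are the required values. Indeed, when $\gamma^+$ is admissible, its row $a$ is plain and contributes $y_i$. Position $e$ contributes $1$ in case (I), where $e>k$. It contributes $y_{i+1}$ in case (II), where row $e$ stays plain, and $q$ in case (III), where row $e$ becomes a descent row. ∎

**Example.** For $k=2$ and $w=231$, Proposition 6 reads
$$T_1T_2(Ef)=(y_2-q)(y_3-q)\,T_{231}f+y_1(y_3-q)\,T_{132}f+(y_2-q)y_1\,T_{213}f+y_1q\,f.$$
The four terms come from the empty chain and the chains $132\to231$, $\ 213\to231$ and $123\to132\to231$.

## 5. Proof of Theorem 1

**Finiteness.** Let $v\in S_N$ with $N\ge k$. By the cover condition, the first step of a $k$-chain from $v$ has column at most $N+1$. So every admissible chain from $v$ lies in $S_{N+1}$, and there are finitely many of them.

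**Extracting coefficients.** Write $[\mathcal G_w]f$ for the coefficient of $\mathcal G_w$ in $f$. We claim that
$$[\mathcal G_w]f=(-1)^{\ell(w)}\,(T_wf)\big|_{x=0}.\tag{4}$$
For $w={\rm id}$ this is (G3). By (G2), $T_j\mathcal G_u$ equals $\mathcal G_u-\mathcal G_{us_j}$ if $\ell(us_j)<\ell(u)$, and $0$ otherwise. So if $\ell(ws_j)<\ell(w)$, then $[\mathcal G_w]f=-[\mathcal G_{ws_j}]\,T_jf$. Since $T_w=T_{ws_j}T_j$, the claim follows by induction on $\ell(w)$.

**The generating function.** Take $f=\mathcal G_v$ in Proposition 6 and set $x=0$. By (4), only the chains beginning at $v$ contribute, and we obtain
$$E\,\mathcal G_v=\sum_\gamma(-1)^{\ell(\gamma)}\,W(\gamma)\big|_{x=0}\;\mathcal G_{\operatorname{end}(\gamma)},\tag{5}$$
where the sum is over the admissible chains beginning at $v$.

At $x=0$ every $y_j$ equals $1+q$. So a chain with $d$ descent rows and $m$ plain rows has weight $q^d(1+q)^m$ there. For the empty chain this is $1$. For any other chain it is $(1+q)\sum_pN_p(\gamma)q^{p-1}$, by Lemma 2. Hence
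$$\frac{E-1}{1+q}\;\mathcal G_v=\sum_{p\ge1}q^{p-1}\sum_\gamma(-1)^{\ell(\gamma)}N_p(\gamma)\,\mathcal G_{\operatorname{end}(\gamma)}.\tag{6}$$

**The case $v={\rm id}$.** An admissible chain from the identity lies in $S_{k+1}$, so it uses only column $k+1$. The cover condition forces its rows to be $k,k-1,k-2,\dots$ in turn. After $p$ steps it reaches the permutation
$$1,\dots,k-p,\ \ k-p+2,\dots,k+1,\ \ k-p+1,$$
which is $c[k,p]$. This chain has exactly one marking, in which all $p$ steps are marked. So for $v={\rm id}$, equation (6) reads
$$\frac{E-1}{1+q}=\sum_{p=1}^k(-1)^p\,q^{p-1}\,\mathcal G_{c[k,p]}.$$

**Conclusion.** Substitute this into (6) and compare coefficients of $q^{p-1}$. This gives the formula of Theorem 1. Every term involving $\mathcal G_w$ has the sign $(-1)^{\ell(w)-\ell(v)-p}$, so there are no cancellations. ∎

## 6. Two by-products

The recursion of Section 3 also gives the uniqueness theorem and the binomial formula of Lenart and Sottile [LS, Theorem 2.2 and Corollary 1.16].

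**Corollary 7.** *There is at most one admissible chain from $v$ to $w$. If it exists and is nonempty, with $d$ descent rows and $m$ plain rows, then*
$$[\mathcal G_w]\bigl(\mathcal G_v\,\mathcal G_{c[k,p]}\bigr)=(-1)^{\ell(w)-\ell(v)-p}\binom{m-1}{p-d-1}.$$
*Otherwise this coefficient is $0$.*

*Proof.* Uniqueness is clear for $w\in S_k$. For $w\notin S_k$, use Lemma 5 and induction on $\ell(w)$. Two distinct admissible chains from $v$ to $w$ would have to be $\gamma^+$ and $s\eta$, where $\gamma$ goes from $v$ to $w'$ and $\eta$ goes from $sv$ to $w'$.

Since $s\eta$ begins at $v$, the permutation $v$ is high. So $\gamma$ is in case (II), with $e<a<n$. Then $\gamma^+$ uses row $e$, and $w(e)>v(e)$.

For $\eta$ the roles of $a$ and $e$ are exchanged, so $\eta$ is in case (III) and does not use row $e$. Neither does $s\eta$, so $w(e)=v(e)$. This is a contradiction.

The formula now follows from Theorem 1 and Lemma 2. ∎

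**Remark (the equivariant formula).** Consider the double Grothendieck polynomials $\mathcal G_w(x;t)$, normalized so that the longest element of $S_n$ has polynomial
$$\prod_{i+j\le n}\Bigl(1-\frac{1-x_i}{1-t_j}\Bigr).$$
They satisfy (G2). They also satisfy (G3) over $\mathbb Z[(1-t_j)^{\pm1}:j\ge1]$, with $x=t$ in place of $x=0$. The derivation of (4) and (5) therefore applies unchanged, and gives
$$E\,\mathcal G_v(x;t)=\sum_\gamma(-1)^{\ell(\gamma)}\,W(\gamma)\big|_{x=t}\;\mathcal G_{\operatorname{end}(\gamma)}(x;t).$$
Up to a change of variables, this is the non-quantum case of the generating-function identity in [NNS, §3]. There it is deduced using the non-equivariant Pieri formula. Here both follow from Proposition 6.

## References

[FGLX] N. J. Y. Fan, P. L. Guo, C. Li and R. Xiong, *Schubert calculus in the eye of the storm*, arXiv:2611.25956 (2026).

[GR] S. Griffeth and A. Ram, *Affine Hecke algebras and the Schubert calculus*, European J. Combin. 25 (2004), 1263–1283.

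[KK] B. Kostant and S. Kumar, *$T$-equivariant $K$-theory of generalized flag varieties*, J. Differential Geom. 32 (1990), 549–603.

[La] A. Lascoux, *Anneau de Grothendieck de la variété de drapeaux*, in The Grothendieck Festschrift, Vol. III, Birkhäuser, 1990, 1–34.

[LaS] A. Lascoux and M.-P. Schützenberger, *Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une variété de drapeaux*, C. R. Acad. Sci. Paris Sér. I Math. 295 (1982), 629–633.

[Le] C. Lenart, *A $K$-theory version of Monk's formula and some related multiplication formulas*, J. Pure Appl. Algebra 179 (2003), 137–158.

[Li] R. I. Liu, *Twisted Schubert polynomials*, arXiv:1905.12839.

[LS] C. Lenart and F. Sottile, *A Pieri-type formula for the $K$-theory of a flag manifold*, Trans. Amer. Math. Soc. 359 (2007), 2317–2342; arXiv:math/0407412.

[Ma] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Université du Québec à Montréal, 1991.

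[NNS] S. Naito, D.-K. Nguyen and D. Sagaki, *Pieri formula for the torus-equivariant quantum $K$-theory of flag manifolds of type $A$*, arXiv:2611.29505 (2026).

[NS] S. Naito and D. Sagaki, *Pieri-type multiplication formula for quantum Grothendieck polynomials*, arXiv:2211.01578.

[PR] H. Pittie and A. Ram, *A Pieri–Chevalley formula in the $K$-theory of a $G/B$-bundle*, Electron. Res. Announc. Amer. Math. Soc. 5 (1999), 102–107.

[Sa] M. J. Samuel, *A Molev–Sagan type formula for double Schubert polynomials*, J. Pure Appl. Algebra 228 (2024).

[So] F. Sottile, *Pieri's formula for flag manifolds and Schubert polynomials*, Ann. Inst. Fourier 46 (1996), 89–110.

[T] *Triple quantum $K$-theoretic Schubert calculus*, preprint, arXiv:2612.01878 (2026).
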